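\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\op}{\operatorname}
\newcommand{\m}{\mathbb}
\newcommand{\eps}{\varepsilon}
\newcommand{\J}{\mathcal J}
\newcommand{\ii}{\mathbf i}
\newcommand{\Map}{\op{Map}}
\newcommand{\Th}{\op{Th}}
\newcommand{\st}[2]{\par\medskip\noindent{\bf #1} {\it #2}\par\medskip}

\begin{document}
\title{The Space of Invariant Almost Complex Structures on a Quasitoric Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the homotopy type of the space of $T^n$-invariant almost complex structures on a quasitoric manifold $M^{2n}$, and more generally on a torus manifold without odd-degree cohomology. The structures inducing a given positive omniorientation form a space homotopy equivalent to $\prod_{j=2}^n(\Omega^jS^{2j-2})^{z_j}$, where $z_j$ is an alternating sum of face numbers of the orbit space. When invariance is forgotten, these structures fall into one homotopy class if $n$ is odd and into exactly two if $n$ is even.
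\end{abstract}

\section{Introduction}

A {\it torus manifold} is a closed connected orientable manifold $M^{2n}$ with a smooth effective action of $T=T^n$ that has a fixed point. If the action is locally standard, the orbit space $Q=M/T$ is a manifold with corners, and $M$ is {\it quasitoric} when $Q$ is a simple polytope \cite{davis}. Quasitoric manifolds and smooth complete toric varieties satisfy $H^{odd}(M;\m Z)=0$. By a theorem of Masuda and Panov \cite{mp}, a torus manifold has this property if and only if it is locally standard and all faces of $Q$, including $Q$, are acyclic. Every face then has a vertex.

The preimages $M_1,\ldots,M_m$ of the codimension one faces of $Q$ are the {\it characteristic submanifolds}. An {\it omniorientation} $o$ consists of orientations of $M,M_1,\ldots,M_m$. It orients the normal bundle of each $M_i$. The tangent space at a fixed point is the sum of $n$ such normal planes, and $o$ is {\it positive} if at every fixed point their orientations add up to that of $M$. An invariant almost complex structure preserves the tangent bundles of the $M_i$, so it induces an omniorientation, which is positive. We write $\J^T(M,o)$ for the space of invariant almost complex structures inducing $o$, and $\J(M)$ for the space of all almost complex structures inducing the orientation of $M$.

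Davis and Januszkiewicz asked which quasitoric manifolds carry an invariant almost complex structure (\cite{davis}, Prob.~7.6). Kustarev \cite{k1} answered the question by proving that $\J^T(M,o)$ is non-empty for every positive $o$. He also showed that its elements are stably equivalent to each other, and classified them up to equivariant homotopy \cite{k2}. In this paper we find the homotopy type of the whole space.

Let $f_j$ be the number of $j$-dimensional faces of $Q$, so that $f_n=1$, and put
$$
z_j=f_j-f_{j+1}+\ldots+(-1)^{n-j}f_n .
$$

\st{Theorem 1}{Let $M^{2n}$ be a quasitoric manifold, or any torus manifold with $H^{odd}(M;\m Z)=0$. For every positive omniorientation $o$ there is a homotopy equivalence
$$
\J^T(M,o)\;\simeq\;\prod_{j=2}^n\bigl(\Omega^jS^{2j-2}\bigr)^{z_j}.
$$}

This is deduced from a statement which has no cohomological hypothesis. Let $Q_k$ be the union of the faces of dimension at most $k$. Let $Y_k=SO(2k)/U(k)$, with the usual inclusions $Y_k\subset Y_{k+1}$.

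\st{Theorem 2}{Let $M^{2n}$ be a locally standard torus manifold with an invariant metric and a positive omniorientation $o$. Up to homeomorphism, the space of continuous orthogonal invariant almost complex structures inducing $o$ depends only on the manifold with corners $Q$. If $Q$ is stably parallelizable, this space is homeomorphic to
$$
\{\,f:Q\to Y_n\ \mid\ f(Q_k)\subset Y_k\ \mbox{ for all }k\,\}.
$$}

The last theorem describes what remains of this topology after stabilization, or after the action is forgotten.

\st{Theorem 3}{Let $M$ and $o$ be as in Theorem 1.
\begin{enumerate}
\item[(a)] The map from $\J^T(M,o)$ to the space of invariant complex structures on $\m C\oplus\tau(M)$, given by adding one trivial complex line, is null-homotopic.
\item[(b)] For every $i\geqslant1$ and every base point, the homomorphism $\pi_i\J^T(M,o)\to\pi_i\J(M)$ has finite image.
\item[(c)] The image of $\pi_0\J^T(M,o)\to\pi_0\J(M)$ has one element if $n$ is odd, and exactly two elements if $n$ is even.
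\end{enumerate}}

The proofs do not use the existence theorem of \cite{k1}. We do take from that paper the observation that over a $k$-dimensional face an invariant structure is a map to $Y_k$. The new point is that these descriptions can be chosen so as to fit together exactly over all faces at once. Theorems 1 and 2 are proved in Section 3, and Theorem 3 in Section 4.

\section{Remarks and examples}

The positivity criterion was stated by Civan \cite{civan}, with an argument based on non-equivariant destabilization. According to \cite{k1}, Dobrinskaya had proved it for $n\leqslant7$. Kustarev's theorem has been extended to quasitoric orbifolds by Ganguli and Poddar \cite{gp} and to manifolds over polytopes with holes by Poddar and Sarkar \cite{ps}; see \cite{ghh} for topological toric surfaces. These results concern existence. The homotopy type of the non-equivariant space $\J(M)$ has been studied in dimension six by Granja and Milivojevi\'c \cite{gm}.

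The only disconnected factor in Theorem 1 is $\Omega^2S^2$, and $z_2=f_1-f_0+1$. Thus the path components of $\J^T(M,o)$ are indexed by $\m Z^{f_1-f_0+1}$. For quasitoric manifolds this recovers Kustarev's classification. Likewise, Theorem 3(a) strengthens his theorem on stable equivalence: one trivial line is enough, and the equivalences can be chosen continuously in the structure.

For $n=2$ the space is always $\Omega^2S^2$. This applies to the connected sums of an odd number of copies of $\m CP^2$ considered in \cite{k1}. For $n=3$ it is $(\Omega^2S^2)^{m-1}\times\Omega^3S^4$. For $\m CP^n$ one has $z_j=\binom nj$.

\st{Corollary 2.1}{In the setting of Theorem 1,
$$
\op{rank}\pi_i\J^T(M,o)=z_{i+2}+z_{(i+5)/3},\qquad i\geqslant1,
$$
where $z_j=0$ if $j>n$ or $j$ is not an integer. For a given $n\geqslant3$, two of these spaces are homotopy equivalent if and only if the two manifolds have the same Betti numbers.}

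$\Box$ For $i\geqslant 1$ the group $\pi_{i+j}(S^{2j-2})$ has rank one if $i=j-2$ or $i=3j-5$, and is finite otherwise. This gives the formula. In particular $z_j=\op{rank}\pi_{3j-5}-z_{3j-3}$ for $j\geqslant2$. By descending induction the homotopy type determines $z_2,\ldots,z_n$, and hence $f_2,\ldots,f_n$. If $n\geqslant3$, the equations $2f_1=nf_0$ and $f_1-f_0+1=z_2$ determine $f_0$ and $f_1$. Finally, the face numbers and the Betti numbers determine each other through $\sum b_{2k}t^k=\sum f_j(t-1)^j$, see \cite{mp}. $\Box$

\medskip
The hypothesis $H^{odd}(M;\m Z)=0$ cannot be dropped from Theorem 1. Let $\Sigma$ be a closed oriented surface of genus $g\geqslant1$, and form the equivariant sum of $\m CP^2$ and $\Sigma\times T^2$ along free orbits. The orbit space $Q$ is a triangle with $g$ handles. Theorem 2 gives the space of based maps $Q/\partial Q\to S^2$. Its fundamental group at the constant map surjects onto $\m Z^{2g}$, whereas $\pi_1(\Omega^2S^2)=\m Z$.

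For $n=2$, the two classes in Theorem 3(c) differ by Donaldson's modification of an almost complex structure in a ball, which is detected by the homology orientation \cite{donaldson}, \cite{clo}. So on a toric surface the modified class also contains an invariant structure. Lemma 4.3 below is a $K$-theoretic version of Donaldson's idea that works for all even $n$.

\section{Proof of theorems 1 and 2}

\subsection{Notations}

In this section $M$ is a locally standard torus manifold with an invariant metric and a positive omniorientation $o$. In a standard chart the projection $\pi:M\to Q$ is $(w_1,\ldots,w_n)\mapsto(|w_1|^2,\ldots,|w_n|^2)$. These charts make $Q$ a smooth manifold with corners, and invariant smooth functions descend to smooth functions on $Q$ (see \cite{wiemeler}). We triangulate $Q$ so that the faces are subcomplexes.

For $x\in M$ let $T_x$ be the stabilizer, $d(x)$ the dimension of the orbit, and $I(x)=\{i\mid x\in M_i\}$. Then $\pi(x)$ is interior to a face of dimension $d(x)$, and $|I(x)|=n-d(x)$. The omniorientation makes the normal bundle of $M_i$ a complex line bundle. For $i\in I(x)$ the torus $T_x$ acts on its fibre by a character $\chi_i$, and these characters form a basis of the character lattice of $T_x$.

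An oriented Euclidean $T$-bundle $V$ of rank $2s+2n$ over $M$ is called {\it admissible} if $V_x\cong\m R^{2s}\oplus\tau_x(M)$ as real $T_x$-modules for all $x$. Write $V_x=V_x^0\oplus V_x^1$, where $V_x^0$ is the subspace fixed by $T_x$ and $V^1_x$ is its orthogonal complement. The latter is a sum of pairwise non-isomorphic irreducible planes. It has a unique invariant complex structure $j_x$ whose weights are the $\chi_i$, and $j_x$ is orthogonal. Every equivariant isomorphism of admissible bundles commutes with $j_x$.

Let $\J(V)$ be the space of continuous orthogonal complex structures on $V$ inducing its orientation. Let $\J^T(V)\subset\J(V)$ consist of the invariant ones that equal $j_x$ on $V_x^1$ for all $x$. Polar decomposition and equivariant smooth approximation give compatible homotopy equivalences
$$
\J^T(M,o)\simeq\J^T(\tau(M)),\qquad \J(M)\simeq\J(\tau(M)).
$$
All these spaces are neighbourhood retracts in Fr\'echet spaces of sections, so they have the homotopy type of CW complexes (see \cite{palais}). It is therefore enough to construct weak equivalences.

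We denote the standard complex structure by $\ii$, and embed $\m C^k$ in $\m C^{k+1}$ by the first $k$ coordinates. The space $Y_k$ consists of the orthogonal complex structures on the real space $\m C^k$ inducing its orientation, and $Y_k\subset Y_{k+1}$ is given by $J\mapsto J\oplus\ii$. The spaces $Y_0$ and $Y_1$ are points. For $k\geqslant2$, evaluation on the last complex basis vector is a fibre bundle
\begin{equation}\label{eq:Y}
Y_{k-1}\to Y_k\to S^{2k-2}.
\end{equation}
In particular every $Y_k$ is simply connected. For a chain of spaces $Z_0\subset\ldots\subset Z_n$, we write $\Map(Q_\bullet,Z_\bullet)$ for the space of maps $f:Q\to Z_n$ with $f(Q_k)\subset Z_k$ for all $k$.

The following elementary fact will be used to lift homotopies.

\st{Lemma 3.1}{There is $\eps>0$ with the following property. To isometric embeddings $a,b:E\to E'$ of Euclidean spaces with $\|a-b\|<\eps$ one can assign $R(a,b)\in SO(E')$, continuously and compatibly with isometries of $E$ and $E'$, so that $R(a,b)a=b$, $R(a,a)=1$, and $R(a,b)$ is the identity on $(aE+bE)^\perp$.}

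$\Box$ Put $A=ba^*+(1-bb^*)(1-aa^*)$. This operator equals $1$ for $a=b$, and is close to $1$ if $\eps$ is small. We have $Aa=b$ and $A^*Aa=a$, and both $A$ and $A^*$ fix $(aE+bE)^\perp$ pointwise. Take $R(a,b)=A(A^*A)^{-1/2}$. $\Box$

\subsection{Stratified framings}

An admissible bundle has no invariant frame at a point with non-trivial stabilizer. We use instead frames whose normal part is many-valued.

Let $V$ be admissible of rank $2s+2n$. A {\it stratified framing} of $V$ is a closed $T$-invariant subset $\Phi$ of the bundle of orientation-preserving real linear isometries $g:\m C^{s+n}\to V_x$, $x\in M$, such that every fibre $\Phi_x$ is non-empty and
\begin{enumerate}
\item all $g\in\Phi_x$ have the same restriction to $\m C^{s+d(x)}$, and its image is $V_x^0$;
\item every $g\in\Phi_x$ maps the orthogonal complement of $\m C^{s+d(x)}$ complex linearly to $(V_x^1,j_x)$.
\end{enumerate}

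\st{Lemma 3.2}{Let $\Phi$ be a stratified framing of $V$.
\begin{enumerate}
\item[(a)] The formula $f(\pi(x))=g^{-1}A_xg$, $g\in\Phi_x$, is a homeomorphism from the space of continuous invariant endomorphisms $A$ of $V$ with $A_x=j_x$ on $V_x^1$ onto the space of continuous maps $f:Q\to\op{End}_{\m R}(\m C^{s+n})$ with $f(Q_k)\subset\op{End}_{\m R}(\m C^{s+k})\oplus\ii$ for all $k$. In particular $\J^T(V)\cong\Map(Q_\bullet,Y_{s+\bullet})$.
\item[(b)] Let $\xi$ be a vector bundle over $Q$. The formula $\varphi_{\pi(x)}=g^{-1}a_x$ is a homeomorphism from the space of equivariant bundle maps $a:\pi^*\xi\to V$ onto the space of bundle maps $\varphi:\xi\to Q\times\m C^{s+n}$ with $\varphi_q(\xi_q)\subset\m C^{s+k}$ for $q\in Q_k$.
\end{enumerate}}

$\Box$ The space $\Phi$ is compact, so the surjections $\Phi\to M$ and $\Phi\to Q$ are quotient maps. Let $g_0$ be the common restriction in condition 1. Then $g^{-1}A_xg=(g_0^{-1}A_xg_0)\oplus\ii$. This continuous function of $g\in\Phi$ is constant on $\Phi_x$ and is $T$-invariant, so it descends to a continuous map on $Q$.

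Conversely, if $f(\pi(x))=f'\oplus\ii$ with $f'\in\op{End}_{\m R}(\m C^{s+d(x)})$, then $gf(\pi(x))g^{-1}=(g_0f'g_0^{-1})\oplus j_x$. This descends to a continuous endomorphism of $V$, which is invariant because $\Phi$ is. The two constructions are mutually inverse and preserve the uniform distance.

The proof of (b) is the same: the image of $a_x$ lies in $V_x^0$, so $g^{-1}a_x=g_0^{-1}a_x$. $\Box$

\medskip
Let $L_i$ be an equivariant Hermitian line bundle over $M$ which restricts to the normal bundle on $M_i$ and has a smooth invariant section $y_i$ vanishing transversally and exactly along $M_i$. To obtain it, pull the normal bundle back to an invariant tubular neighbourhood, and glue it to the trivial bundle by the tautological section. Note that $m\geqslant n$, since $M$ has a fixed point.

\st{Lemma 3.3}{For every $t\geqslant0$ the bundle $V=\m C^t\oplus L_1\oplus\ldots\oplus L_m$ has a stratified framing.}

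$\Box$ The bundle is admissible with $s=t+m-n$. We have $V_x^0=\m C^t\oplus\bigoplus_{i\notin I(x)}L_i|_x$, and $j_x$ is the given complex structure on the remaining summands. Consider the $t$ constant basis sections of $\m C^t$, followed by the invariant sections
$$
(0;\,1^ky_1,\,2^ky_2,\ldots,m^ky_m),\qquad k=1,\ldots,m.
$$
By the Vandermonde determinant, the first $s+d(x)$ members of this list form a complex basis of $V_x^0$ at every point $x$. Over the dense set of free orbits, the Gram--Schmidt process turns the list into an invariant unitary frame. Let $\Phi$ be the closure of this frame field in the frame bundle. Each $\Phi_x$ is non-empty by compactness, and its elements are complex linear. Their first $s+d(x)$ vectors are obtained by orthonormalizing the first $s+d(x)$ sections at $x$, because these sections are independent at $x$. $\Box$

\medskip
For quasitoric manifolds the next lemma is the familiar stable splitting of the tangent bundle \cite{davis}, \cite{mmj}.

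\st{Lemma 3.4}{There are an oriented Euclidean bundle $\xi$ over $Q$ and a number $t$, both depending only on $Q$, and an equivariant orientation-preserving isometry
$$
\pi^*\xi\oplus\tau(M)\cong\m C^t\oplus L_1\oplus\ldots\oplus L_m .
$$
If $Q$ is stably parallelizable, $\xi$ can be taken trivial.}

$\Box$ Choose invariant Hermitian connections $\nabla$ on the $L_i$, and write $|y_i|^2=\rho_i\circ\pi$. By transversality $\rho_i$ is a defining function of the face $\pi(M_i)$. For $u$ in the Lie algebra $\mathfrak t$ of $T$, let $u_M$ be the corresponding vector field. The difference between $\nabla_{u_M}$ and the Lie derivative on $L_i$ is multiplication by $-\ii\mu_i(u)$, where $\mu_i(u)$ is a real invariant function. Thus $\nabla_{u_M}y_i=-\ii\mu_i(u)y_i$. Consider the equivariant bundle maps
$$
0\to\mathfrak t\stackrel{A}{\longrightarrow}\tau(M)\oplus\m R^m\stackrel{B}{\longrightarrow}\pi^*\tau(Q)\oplus\bigoplus_iL_i\stackrel{C}{\longrightarrow}\m R^m\to0,
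$$
\begin{align*}
A(u)&=\bigl(u_M,(\mu_i(u))_i\bigr),\\
B(v,a)&=\bigl(d\pi(v),(\nabla_vy_i+\ii a_iy_i)_i\bigr),\\
C(w,l)&=\bigl(d\rho_i(w)-2\op{Re}\langle l_i,y_i\rangle\bigr)_i .
\end{align*}
Clearly $BA=0$ and $CB=0$. We check exactness at a point $x$.

If $u_M(x)=0$, then $u$ is tangent to $T_x$, and for $i\in I(x)$ the number $\mu_i(u)(x)$ is, up to sign, the infinitesimal weight of $u$ on $L_i|_x$. Hence $A$ is injective. The map $C$ is onto, because $y_i(x)\ne0$ for $i\notin I(x)$ and the $d\rho_i$ with $i\in I(x)$ are independent. If $B(v,a)=0$, then $d\pi(v)=0$ and $v$ is tangent to every $M_i$ through $x$, so $v$ is tangent to the orbit. Moreover $v$ determines $a_i$ for $i\notin I(x)$. Therefore $\dim\ker B\leqslant d(x)+|I(x)|=n$, and $\ker B=\op{im}A$. Finally, $\op{im}B$ and $\ker C$ both have dimension $n+m$.

Splitting the sequence, we get
$$
\m R^{2m}\oplus\tau(M)\cong\m R^n\oplus\pi^*\tau(Q)\oplus\bigoplus_iL_i .
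$$
Choose $\zeta$ with $\zeta\oplus\m R^n\oplus\tau(Q)\cong\m C^t$, taking it trivial if $Q$ is stably parallelizable, and put $\xi=\zeta\oplus\m R^{2m}$. Polar decomposition makes the resulting isomorphism isometric, and we orient $\xi$ so that it preserves orientation. Since $\xi$ has a trivial summand, its two orientations give isomorphic oriented bundles. $\Box$

\subsection{Positivity and the proof of theorem 2}

Let $2s$ be the rank of $\xi$. By a {\it positive embedding} we mean a continuous family of isometric embeddings $\varphi_q:\xi_q\to\m C^{s+n}$, $q\in Q$, such that $\varphi_q(\xi_q)\subset\m C^{s+k}$ for $q\in Q_k$, and $\varphi_q:\xi_q\to\m C^s$ preserves orientation at every vertex $q$.

By Lemmas 3.3 and 3.4, the bundle $V=\pi^*\xi\oplus\tau(M)$ has a stratified framing $\Phi$. Lemma 3.2(b) turns the inclusion of $\pi^*\xi$ into a family $\varphi$, and this family is a positive embedding. Indeed, at a fixed point $x$ and for $g\in\Phi_x$, the orientation-preserving map $g^{-1}$ is the sum of $\varphi_{\pi(x)}$ and a complex linear map $(\tau_x(M),j_x)\to\m C^n$. The second summand preserves orientation because $o$ is positive.

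\st{Lemma 3.5}{For any two positive embeddings $\varphi,\varphi'$ of $\xi$ there is $h\in\Map(Q_\bullet,SO(2s+2\bullet))$ with $\varphi=h\varphi'$.}

$\Box$ We first join $\varphi'$ to $\varphi$ by a path of positive embeddings. Over $Q_0$ this is possible because $SO(2s)$ is connected. For $k\geqslant1$, extending the path from $Q_{k-1}$ to $Q_k$ means extending a section over cells of $Q_k\times[0,1]$ of dimension at most $k+1$. The fibre is the Stiefel manifold of $2s$-frames in $\m R^{2s+2k}$. It is $(2k-1)$-connected and $k\leqslant2k-1$, so there is no obstruction.

Choose points $\varphi'=\varphi^0,\varphi^1,\ldots,\varphi^r=\varphi$ on the path, consecutive ones being uniformly $\eps$-close. Put $h=R(\varphi^{r-1},\varphi^r)\cdots R(\varphi^0,\varphi^1)$. Over $Q_k$ every factor is the identity on $(\m C^{s+k})^\perp$, by Lemma 3.1. $\Box$

\medskip
We can now prove Theorem 2. For a positive embedding $\varphi$, let $\mathcal Y(\varphi)$ be the space of continuous orthogonal complex structures on the bundle $\varphi(\xi)^\perp\subset Q\times\m C^{s+n}$ which over $Q_k$ equal $\ii$ on $(\m C^{s+k})^\perp$, for all $k$. Take the embedding $\varphi$ constructed above. Extend complex structures on $\tau(M)$ by zero to $V$, and apply Lemma 3.2(a). This gives a homeomorphism
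$$
\J^T(\tau(M))\cong\mathcal Y(\varphi).
$$
No orientation condition is needed on the right: a structure that equals $j_x$ at a fixed point induces the orientation of $M$ there, and hence everywhere.

By Lemma 3.5, conjugation by $h$ identifies $\mathcal Y(\varphi')$ with $\mathcal Y(\varphi)$ for any other positive embedding $\varphi'$. So this space depends only on $Q$. If $Q$ is stably parallelizable, we take $\xi=Q\times\m C^s$ and let $\varphi'$ be the standard inclusion. Then $\mathcal Y(\varphi')=\Map(Q_\bullet,Y_\bullet)$. Theorem 2 is proved.

In the last case the isometries $g\,h(\pi(x))$, $g\in\Phi_x$, map $\m C^s$ onto $\xi_{\pi(x)}$. Their restrictions to the last $n$ complex coordinates form a compact invariant set of oriented frames of $\tau(M)$, and it satisfies conditions 1 and 2 because $h(Q_k)\subset SO(2s+2k)$. We record this for Section 4.

\st{Proposition 3.6}{If $Q$ is stably parallelizable and $o$ is positive, then $\tau(M)$ has a stratified framing.}

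\subsection{Skeleta of the orbit space}

From now on $H^{odd}(M;\m Z)=0$, so all faces of $Q$ are acyclic. In particular $\widetilde{KO}(Q)=0$, and $Q$ is stably parallelizable.

Let $W$ be the wedge of $z_1$ copies of $D^1$, $z_2$ copies of $D^2$, \ldots, $z_n$ copies of $D^n$, each disc having its base point on the boundary. Let $W_k$ be the union of the discs of dimension at most $k$ and the boundaries of the discs of dimension $k+1$.

\st{Lemma 3.7}{There is a map $\psi\in\Map(Q_\bullet,W_\bullet)$ such that every $\psi:Q_k\to W_k$ induces an isomorphism in integral homology.}

$\Box$ By Lefschetz duality, a $j$-dimensional face $F$ has $H_*(F,\partial F)=\m Z$, in degree $j$. So the groups $C_j=H_j(Q_j,Q_{j-1})\cong\m Z^{f_j}$, $j\leqslant k$, form a complex computing the homology of $Q_k$, just as if the faces were cells. Since $Q$ is acyclic, the reduced homology of $Q_k$ is concentrated in degree $k$, where it is free of rank $z_{k+1}$. Being the kernel of a map to a free group, $\widetilde H_k(Q_k)$ is a direct summand of $C_k$.

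Both $Q_0$ and $W_0$ have $z_1+1$ points; let $\psi$ be a bijection between them. Suppose that $k\geqslant1$ and $\psi$ is defined on $Q_{k-1}$. Write $W_k=B\vee S$, where $B\supset W_{k-1}$ is the union of the discs of dimension at most $k$, and $S$ is a wedge of $z_{k+1}$ spheres $S^k$. Choose a closed $k$-disc $D_F$ in the interior of each $k$-face $F$. Since $B$ is contractible, $\psi$ extends to a map $Q_k\to B$ sending all $D_F$ to the base point.

Choose a projection $r:C_k\to H_k(Q_k)$ and identify $H_k(Q_k)$ with $H_k(S)$. Redefine $\psi$ on $D_F$ as a map $(D_F,\partial D_F)\to(S,*)$ with homology class $r(F)$. The composite $Q_k\to W_k\to W_k/B=S$ factors through $Q_k/Q_{k-1}$, where it induces $r$. Hence it is an isomorphism in homology, and so is $\psi:Q_k\to W_k$. $\Box$

\st{Lemma 3.8}{If $Z_0\subset\ldots\subset Z_n$ are simply connected, then $\psi^*:\Map(W_\bullet,Z_\bullet)\to\Map(Q_\bullet,Z_\bullet)$ is a weak equivalence.}

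$\Box$ If $X\to X'$ is a homology equivalence of finite complexes and $Z$ is simply connected, then $\Map(X',Z)\to\Map(X,Z)$ is a weak equivalence. Indeed, all obstructions lie in the cohomology of the mapping cylinder relative to $X$, with constant coefficients, and this cohomology vanishes.

Let $A_k$ be the space of maps $Q_k\to Z_k$ sending $Q_j$ to $Z_j$ for $j\leqslant k$. It is the pull-back of
$$
A_{k-1}\to\Map(Q_{k-1},Z_k)\leftarrow\Map(Q_k,Z_k),
$$
where the right arrow is a fibration. The same holds for $W$. The lemma follows from Lemma 3.7 by induction on $k$. $\Box$

\subsection{Proof of the main theorem}

By Theorem 2 and Lemma 3.8, the space $\J^T(M,o)$ is weakly equivalent to $\Map(W_\bullet,Y_\bullet)$. Since $Y_0$ is a point, a map in the latter space can be chosen independently on each disc of $W$. Thus
$$
\Map(W_\bullet,Y_\bullet)=\prod_{j=1}^n\Map\bigl((D^j,S^{j-1},*),(Y_j,Y_{j-1},Y_0)\bigr)^{z_j}.
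$$
The factors with $j=1$ are points. A factor with $j\geqslant2$ is the $(j-1)$-fold loop space of the homotopy fibre of $Y_{j-1}\subset Y_j$. The projection of the bundle \eqref{eq:Y} therefore maps it by a weak equivalence to $\Omega^jS^{2j-2}$. This proves Theorem 1.

\section{Proof of theorem 3}

For $n=1$ the space $\J^T(M,o)$ is contractible, so we assume $n\geqslant2$. We write $\tau=\tau(M)$ and fix a stratified framing $\Phi$ of $\tau$ by Proposition 3.6.

\subsection{Stabilization}

The framing $\Phi$ also gives a stratified framing of $\m C\oplus\tau$. By Lemma 3.2, stabilization $\J^T(\tau)\to\J^T(\m C\oplus\tau)$ becomes the map
$$
\Map(Q_\bullet,Y_\bullet)\to\Map(Q_\bullet,Y_{1+\bullet})
$$
induced by $J\mapsto\ii\oplus J$. The argument of Section 3.5 applies to the target and gives
\begin{equation}\label{eq:stable}
\J^T(\m C\oplus\tau)\simeq\prod_{j=1}^n(\Omega^jS^{2j})^{z_j}.
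\end{equation}
Under the projections \eqref{eq:Y}, the map $J\mapsto\ii\oplus J$ from $Y_j$ to $Y_{j+1}$ covers the equatorial inclusion $S^{2j-2}\subset S^{2j}$. So stabilization is equivalent to the product of the maps $\Omega^jS^{2j-2}\to\Omega^jS^{2j}$ induced by these inclusions, together with the base point in the factors with $j=1$. The inclusions are null-homotopic, which proves (a).

Denote by $1,e$ the standard real basis of the summand $\m C$, and put $E=\m Re\oplus\tau$. Let $\Gamma$ be the space of continuous sections of the sphere bundle $S(E)$, with base point $e$. Let $\Gamma^T\subset\Gamma$ consist of the invariant sections that equal $e$ at the fixed points. The map $p(J)=J(1)$ gives two compatible fibre sequences
\begin{equation}\label{eq:fib}
\J^T(\tau)\to\J^T(\m C\oplus\tau)\stackrel{p}{\to}\Gamma^T,
\qquad
\J(\tau)\to\J(\m C\oplus\tau)\stackrel{p}{\to}\Gamma .
\end{equation}
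In the first one $J(1)=e$ at the fixed points because $o$ is positive. Both maps $p$ are locally trivial: for nearby sections $\sigma,\sigma'$, conjugation by the rotation $R(\sigma,\sigma')$ of $E$ identifies the two fibres. For invariant sections this rotation is equivariant and is the identity on each $\tau_x^1$.

Let $\partial$ denote the boundary maps of \eqref{eq:fib}. By (a), the map $\partial:\pi_{i+1}\Gamma^T\to\pi_i\J^T(\tau)$ is onto for $i\geqslant1$. Since the space \eqref{eq:stable} is connected, $\pi_1\Gamma^T$ acts transitively on $\pi_0\J^T(\tau)$.

\subsection{Families supported in a ball}

We identify $S(E_x)$ with $\tau_x\cup\{\infty\}$ by stereographic projection, so that $e=\infty$. Let $F$ be a face of dimension $k\geqslant1$. Choose a vertex of $F$ and a standard chart $\m C^n$ around the corresponding fixed point, in which $\pi^{-1}(F)$ is $\m C^k\times0$. Write $w=(w_1,\ldots,w_k,w')$, and let $D_F\subset F$ be the cube given by $w'=0$ and $1\leqslant|w_1|,\ldots,|w_k|\leqslant2$. For a map
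$$
\alpha:\bigl([0,1]^i\times[1,2]^k,\partial\bigr)\to\bigl(\m C^k\cup\{\infty\},\infty\bigr)
$$
define a family of sections, with parameter $b\in[0,1]^i$, by
\begin{equation}\label{eq:local}
\sigma_b(w)=\Bigl(u(w)\,\alpha(b,|w_1|,\ldots,|w_k|),\ \frac{w'}{1-|w'|}\Bigr).
\end{equation}
Here $u(w)$ is the diagonal matrix with entries $w_1/|w_1|,\ldots,w_k/|w_k|$. The formula is used where $1<|w_1|,\ldots,|w_k|<2$, $|w'|<1$ and $\alpha\ne\infty$. At all other points of $M$ we put $\sigma_b=\infty$. The sections are continuous and invariant, so the family defines a class $\sigma(F,\alpha)\in\pi_i\Gamma^T$.

\st{Lemma 4.1}{For $i\geqslant1$ the classes $\sigma(F,\alpha)$ generate $\pi_i\Gamma^T$. For $i=1$, restriction to $Q_1$ gives an isomorphism $\pi_1\Gamma^T\cong\bigoplus_{\dim F=1}\pi_2(S^2)$, and the classes $\sigma_F=\sigma(F,\alpha)$, with $F$ an edge and $\deg\alpha=1$, form a basis.}

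$\Box$ By Lemma 3.2(b), $\Gamma^T$ is the space of maps $Q\to S^{2n}$ sending $Q_0$ to $\infty$ and $Q_k$ to $S^{2k}$ for $k\geqslant1$. Let $\Gamma_k$ be the subspace of maps sending $Q_{k-1}$ to $\infty$. Then $\Gamma_1=\Gamma^T$ and $\Gamma_{n+1}$ is a point. The homotopy extension property, applied successively to $Q_k\subset Q_{k+1}\subset\ldots$, shows that
$$
\Gamma_{k+1}\to\Gamma_k\to\Map_*(Q_k/Q_{k-1},S^{2k})
$$
is a Serre fibration. The collapse $Q_k/Q_{k-1}\to\bigvee_FD_F/\partial D_F$ is a homology equivalence. Hence $\pi_i$ of the base is $\bigoplus_F\pi_{i+k}(S^{2k})$, summed over the $k$-faces.

The family \eqref{eq:local} lies in $\Gamma_k$, and its restriction to $Q_k$ is supported in $D_F$. There it equals $\alpha$, up to a change of frame given by a map from the contractible space $D_F$ to $GL(2k,\m R)$. So these families map onto the summand of $F$, and the first assertion follows by descending induction on $k$. The second follows because $\pi_{k+1}(S^{2k})=0$ for $k\geqslant2$. $\Box$

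\medskip
We now prove (b). Fix $J_0\in\J^T(\tau)$ and $i\geqslant1$. The image of $\pi_i\J^T(\tau)$ in $\pi_i\J(\tau)$ is the image of the abelian group $\pi_{i+1}\Gamma^T$. By Lemma 4.1 it is generated by classes $\partial\sigma$, where $\sigma$ is supported in one of finitely many closed balls. Trivialize $(\tau,J_0)$ over such a ball. Since $R(e,e)=1$, the family $\sigma$ can be lifted in \eqref{eq:fib} without changing the structure outside the ball. So $\partial\sigma$ is the image of the class of $\sigma$ under a composite of homomorphisms
$$
\pi_{2n+i+1}(S^{2n})\to\pi_{2n+i}(Y_n)\to\pi_i\J(\tau).
$$
The first group is finite unless $i=2n-2$. In that case the second group is finite, by \eqref{eq:Y} and the finiteness of $\pi_{4n-2}(S^{2k})$ for $1\leqslant k<n$. Thus the image is an abelian group generated by finitely many finite subgroups. This proves (b).

\subsection{Path components}

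By Section 4.1, the image of $\pi_0\J^T(\tau)$ in $\pi_0\J(\tau)$ is an orbit of the image of $\pi_1\Gamma^T$ in $\pi_1\Gamma$. We first compute this group.

Embed $M$ in $\m R^N$, with $N$ divisible by $4$, and let $\nu$ be the normal bundle. The normal bundle of $M$ in $\m R^{2N}$ is $\nu'=\nu\oplus\nu\oplus\tau$. Write $\Th$ for the Thom space. A based loop $\sigma$ in $\Gamma$ gives maps
\begin{equation}\label{eq:kappa}
S^{2N+1}\to\Th(\nu')\wedge S^1\to\Th(\nu'\oplus\tau)=M_+\wedge S^{2N}\to S^{2N}.
\end{equation}
The first is the Pontryagin--Thom collapse, the second is $(v,t)\mapsto(v,\sigma_t(x))$ for $v\in\nu'_x$, and the third is the projection. Their composite defines a homomorphism $\kappa:\pi_1\Gamma\to\pi_{2N+1}(S^{2N})=\m Z/2$.

\st{Lemma 4.2}{The map $\kappa$ is an isomorphism, and $\kappa(\sigma_F)\ne0$ for every edge $F$.}

$\Box$ The obstructions to contracting a loop in $\Gamma$ lie in $H^{2n-1}(M;\m Z)=0$ and in $H^{2n}(M;\pi_{2n+1}(S^{2n}))=\m Z/2$. Hence $\pi_1\Gamma$ has at most two elements.

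On loops supported in a chart, $\kappa$ is the suspension isomorphism $\pi_{2n+1}(S^{2n})\to\pi_{2N+1}(S^{2N})$. Take $k=i=1$ in \eqref{eq:local}, with $\alpha$ a diffeomorphism on the open square. The first component, $(b,w_1)\mapsto(w_1/|w_1|)\,\alpha(b,|w_1|)$, is a map $S^3\to S^2$. The preimage of $0$ is a round circle, and the preimage of a nearby point winds around it once. So the Hopf invariant is $\pm1$. The second component has degree one. Therefore $\sigma_F$ is a suspension of the Hopf map, and $\kappa(\sigma_F)\ne0$. $\Box$

\medskip
Let $J_0\in\J^T(\tau)$ correspond to the constant map in $\Map(Q_\bullet,Y_\bullet)$. By Lemma 4.2, the set in (c) is the orbit of $[J_0]$ under $\pi_1\Gamma=\m Z/2$. It has one element if some loop $J_t$ in $\J(\m C\oplus\tau)$, based at $\ii\oplus J_0$, has $\kappa(pJ_t)\ne0$. Otherwise it has two.

Suppose that $n$ is odd. Choose a vertex $v$ and a continuous function $\lambda:Q\to[0,1]$ equal to $1$ at $v$ and to $0$ at the other vertices. Choose a map $c:([0,1]^2,\partial)\to(Y_2,Y_1)=(S^2,*)$ of degree one. Then $t\mapsto c(\lambda(\cdot),t)$ is a loop in $\Map(Q_\bullet,Y_{1+\bullet})=\J^T(\m C\oplus\tau)$, based at $\ii\oplus J_0$. Evaluation $J\mapsto J(1)$ is a homeomorphism $Y_2\to S^2$. So the image of this loop in $\pi_1\Gamma^T$ has coordinate $\pm1$ on each of the $n$ edges at $v$, and $0$ on the other edges. By Lemmas 4.1 and 4.2, its image under $\kappa$ is $n\bmod2$, which is not zero. This proves (c) for odd $n$.

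The next lemma proves (c) for even $n$, and so completes the proof of Theorem 3. It uses the following standard facts \cite{abs}. The reduced class of either half-spin bundle of $S^{4l}$ generates $\widetilde K(S^{4l})$. Complexification $\widetilde{KO}(S^{8l})\to\widetilde K(S^{8l})$ is an isomorphism. A spin bundle of rank divisible by $8$ has a Thom class in $KO^0$. The essential map $S^{8l+1}\to S^{8l}$ is non-zero on $\widetilde{KO}$.

\st{Lemma 4.3}{Let $n=2l$, let $J_t$ be a loop in $\J(\m C\oplus\tau)$ based at $\ii\oplus J_0$, and let $\sigma_t=J_t(1)$. Then $\kappa(\sigma)=0$.}

$\Box$ Let $A$ be the even part of the Clifford algebra bundle of $E$; the rank of $E$ is $4l+1$. For a unit vector $a\in E_x$, put $\gamma_a=e_1\cdots e_{4l}\in A_x$, where $(a,e_1,\ldots,e_{4l})$ is a positive orthonormal basis. Then $\gamma_a^2=1$. The spaces
$$
B_{a,b}=\{u\in A_x\mid\gamma_au=u,\ u\gamma_b=-u\}
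$$
form a real vector bundle $B$ over $X=S(E)\times_MS(E)$. The two commuting retractions $a\mapsto e$ and $b\mapsto e$ split off $\widetilde{KO}(\Th(\tau\oplus\tau))$ as a direct summand of $KO(X)$. Let $U$ be the component of $[B]$ in this summand.

We have $A_x\otimes\m C=\op{End}(\Delta)$, where $\Delta$ is the spin representation. The eigenspaces $\Delta_a^\pm$ of $\gamma_a$ form the half-spin bundles of the sphere $S(E_x)$, and $B_{a,b}\otimes\m C=\op{Hom}(\Delta_b^-,\Delta_a^+)$. Hence on each fibre $S^{4l}\wedge S^{4l}$ the complexification of $U$ is a product of two generators. It follows that $U$ is a Thom class of $\tau\oplus\tau$ in $KO$-theory.

Consider the map $\hat\sigma:\Th(\tau)\wedge S^1\to\Th(\tau\oplus\tau)$, $(a,t)\mapsto(a,\sigma_t(x))$. We claim that $\hat\sigma^*U=0$. This class is the component, in the analogous summand of $KO(S(E)\times S^1)$, of the bundle $B'$ with fibres $B_{a,\sigma_t(x)}$.

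The orthogonal complement of $\sigma_t(x)$ in $E_x$ is $J_t$-invariant. Choose a unitary basis $v_1,\ldots,v_n$ of it, and put $\omega_r=v_r\cdot J_tv_r\in A_x$. The $\omega_r$ commute, their squares are $-1$, and their product is $\gamma_{\sigma_t(x)}$. Their sum $\omega$ does not depend on the basis, and right multiplication by $\omega$ preserves $B'$. Consider a joint eigenspace of the right multiplications by the $\omega_r$ in $A_x\otimes\m C$, on which $q$ of them act by $-\ii$ and the others by $\ii$. There $\omega$ acts by $\ii(n-2q)$ and $\gamma_{\sigma_t(x)}$ acts by $(-1)^{l+q}$. On $B'$ the latter sign is $-1$, so $q\ne l$. Thus $\omega$ acts on $B'$ semisimply with non-zero imaginary eigenvalues, and $\omega(-\omega^2)^{-1/2}$ is a complex structure on $B'$.

The projection to the summand commutes with realification. So $\hat\sigma^*U$ is the realification of an element of $\widetilde K(\Th(\tau)\wedge S^1)$. This group is zero, because $\Th(\tau)$ has no odd-degree integral cohomology. The claim is proved.

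The bundle $\nu\oplus\nu$ is spin of rank $2N-8l$, so it has a Thom class $U'$ in $KO^0$. Then $U'U$ is a Thom class of $\nu'\oplus\tau$, and its pull-back under the second map of \eqref{eq:kappa} is $U'\cdot\hat\sigma^*U=0$. On the other hand $H_1(M)=0$, so the inclusion of one fibre $S^{2N}\to M_+\wedge S^{2N}$ is an isomorphism on $\pi_{2N+1}$. The composite of the first two maps of \eqref{eq:kappa} is therefore homotopic to $\kappa(\sigma)$ followed by this inclusion. Hence $\kappa(\sigma)$ pulls a generator of $\widetilde{KO}(S^{2N})$ back to zero. Since $2N$ is divisible by $8$, we conclude that $\kappa(\sigma)=0$. $\Box$

\end{document}
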